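\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Int}{int}

\title{Persistent Liouville skeletons and taut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hozoori proved that a $C^1$-persistent 3-dimensional skeleton of a Liouville 4-manifold carries an Anosov flow, provided it is transverse to the kernel of the Liouville form. We drop transversality, allow the form to vanish, and determine which manifolds occur. A closed oriented 3-manifold is a $C^1$-persistent Liouville skeleton if and only if it has a co-oriented foliation without invariant transverse measure. For hyperbolic manifolds and rational homology spheres, this is equivalent to having a co-oriented taut foliation. We also construct nowhere vanishing examples on manifolds without Anosov flows, and describe the skeleton dynamics when the zeros are nondegenerate.
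\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

The {\em skeleton} of a Liouville manifold $(W^4,\alpha)$ consists of the points which do not escape to infinity under the Liouville vector field $Y$, defined by $\iota_Yd\alpha=\alpha$. A Weinstein 4-manifold has the homotopy type of a 2-complex, so a Liouville manifold whose skeleton is a closed 3-manifold is never Weinstein. Extending examples of McDuff \cite{mcduff} and Geiges \cite{geiges}, Mitsumatsu \cite{mit} built Liouville structures on $\R\times M$ from Anosov flows on $M$. Hozoori \cite{hoz} showed that their skeletons are $C^1$ copies of $M$ which are {\em $C^1$-persistent}: they survive as $C^1$ submanifolds when $Y$ is perturbed. By Hirsch--Pugh--Shub \cite{hps} and Ma\~n\'e \cite{mane}, this property is equivalent to normal hyperbolicity.

The classification theorem of \cite[Theorem 1.12]{hoz} is a partial converse. It concerns an oriented $C^1$-persistent 3-dimensional skeleton $\Lambda$. If $\alpha$ has no zeros, then $Y|_\Lambda$ consists of a hyperbolic plug and finitely many repelling closed orbits, along which $\ker\alpha=T\Lambda$. If moreover $\ker\alpha\pitchfork T\Lambda$, then $Y|_\Lambda$ is Anosov and $(W,\alpha)$ is one of Mitsumatsu's examples. Hozoori asks whether any non-transverse example exists, and what happens when $\alpha$ has zeros \cite[Questions 10.4 and 10.6]{hoz}.

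Many other 3-dimensional skeletons are known. A {\em Liouville pair} on $M$ consists of a negative and a positive contact form $\alpha_-,\alpha_+$, with kernels not necessarily transverse, such that $e^{-s}\alpha_-+e^s\alpha_+$ is a Liouville form on $\R\times M$. Massoni \cite{mas} proved that its skeleton is the graph of a continuous function, which in general is not smooth. The bi-contact plugs of \cite{hozplug} give many partially hyperbolic flows on closed manifolds, but the associated skeletons are persistent only for Anosov flows \cite[Theorem 1.3]{hoz}. To our knowledge, no persistent example was known beyond the Anosov ones. We show that they exist on every manifold which has a Liouville pair.

\vskip0.4cm
\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Assumptions:} $M$ is a closed connected oriented 3-manifold. Liouville forms are $C^\infty$. As in \cite{hoz}, we use $C^1$-persistence and normal hyperbolicity interchangeably. Foliations of $M$ are 2-dimensional, co-oriented and of class $C^0$, meaning that their leaves are $C^1$ and tangent to a continuous plane field.}}
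\vskip0.4cm

Following \cite{mas}, a foliation is {\em hypertaut} if some exact 2-form is positive on its leaves.

\begin{theorem}[Characterization]\label{main}
The following are equivalent:

(1) $M$ is diffeomorphic to the $C^1$-persistent skeleton of a Liouville 4-manifold;

(2) $M$ carries a Liouville pair;

(3) $M$ carries a hypertaut foliation;

(4) $M$ carries a foliation without invariant transverse measure.

\noindent Moreover, every Liouville manifold as in (1) is Liouville homotopic to the completion of $([-1,1]\times M,\,(1-s)\alpha_-+(1+s)\alpha_+)$ for some Liouville pair $(\alpha_-,\alpha_+)$.
\end{theorem}

The implication (2)$\Rightarrow$(3) is a theorem of Massoni \cite[Section 1.2]{mas}, and (3)$\Rightarrow$(4) is Stokes' theorem for foliation cycles \cite{sullivan}. We prove (1)$\Rightarrow$(2) and, as the main step, (4)$\Rightarrow$(1). For $C^2$ foliations, (4)$\Rightarrow$(2) follows from work of Zung \cite{zung}, and Massoni \cite{mas} points out that Zung's result is not known for $C^0$ foliations. Theorem \ref{main} gives the existence of a Liouville pair in that case. We do not claim that this pair approximates the given foliation.

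\begin{corollary}\label{taut}
Suppose $M$ is hyperbolic or a rational homology sphere. Then $M$ is a $C^1$-persistent Liouville skeleton if and only if it carries a taut foliation. In particular, every hyperbolic $M$ with $b_1(M)>0$ is such a skeleton.
\end{corollary}

The forms constructed for Theorem \ref{main} have zeros. The next result shows that transversality cannot be removed from Hozoori's theorem even if all his other hypotheses are kept. This answers \cite[Question 10.4]{hoz}.

\begin{theorem}[Nowhere vanishing examples]\label{eight}
Every manifold obtained by nontrivial Dehn surgery on the figure-eight knot is the $C^1$-persistent skeleton $\Lambda$ of a Liouville manifold $(W,\alpha)$ such that $\alpha$ has no zeros and $\ker\alpha=T\Lambda$ along exactly one closed orbit.
\end{theorem}

By a theorem of Yu \cite{yu}, these manifolds carry no Anosov flow when the surgery coefficient is not an integer.

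Finally, we address \cite[Question 10.6]{hoz} for nondegenerate zeros, which is the generic case. Write $L=\ker(d\alpha|_{T\Lambda})$ for the characteristic line field, and $Z=\{x\in\Lambda:\alpha|_{T_x\Lambda}=0\}$ for the set where transversality fails. A {\em repeller} is a hyperbolic source or a hyperbolic repelling closed orbit of $Y|_\Lambda$. Its {\em basin} is its unstable set in $\Lambda$.

\begin{theorem}[Skeleton dynamics]\label{dyn}
Let $\Lambda$ be a $C^1$-persistent 3-dimensional skeleton, and suppose that the zeros of $Y$ are nondegenerate.

(a) There are finitely many repellers. The complement $\Omega$ of their basins is a nonempty attracting set. It is singular hyperbolic in the sense of \cite{mpp}: there is a dominated splitting $T\Lambda=L\oplus E$ with area expansion on $E$, and over $\Omega$ the bundle $L$ is uniformly contracted and $Y\in E$.

(b) $Z$ is the union of the repellers and the 1-dimensional strong stable manifolds of the zeros in $\Omega$.

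(c) $Z$ is empty if and only if there are no repellers, if and only if $Y|_\Lambda$ is Anosov.
\end{theorem}

The idea behind (4)$\Rightarrow$(1) is to slit $M$ along finitely many discs in leaves and collapse the transversals between them. This gives a branched surface. If it has a Liouville form whose flow only merges sheets, then we may contract the transversals as strongly as we like, as for the Lorenz template \cite{bw}, and put a source inside each slit. The work lies in choosing the slits. Our strategy of draining every sector into a good region is modeled on Li's removal of sink discs \cite{li}. Branch inequalities like ours were used by Oertel--\'Swi\k{a}tkowski \cite{os} to study contact structures carried by branched surfaces.

\vskip0.3cm
\textbf{Organization of the paper:} Section \ref{s2} contains a criterion for persistence and a thickening formula. Section \ref{s3} extracts a Liouville pair from a persistent skeleton. In Section \ref{s4} we construct persistent skeletons from branched surfaces, and in Section \ref{s5} we obtain these branched surfaces from foliations. Theorems \ref{eight} and \ref{dyn} are proved in Sections \ref{s6} and \ref{s7}. Section \ref{s8} lists what remains open.

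\section{Elements from normal hyperbolicity and Liouville dynamics}\label{s2}

In this section and the next, $\alpha$ is a 1-form on a 4-manifold $W$ such that $\omega=d\alpha$ is symplectic, and $\Lambda\subset W$ is a closed $C^1$ hypersurface to which $Y$ is tangent. Completeness is not assumed. The flow of a vector field $X$ is denoted by $X^t$.

\subsection{A criterion for persistence}

The flow $Y^t$ acts on $L$, on $T\Lambda/L$ and on $N=TW|_\Lambda/T\Lambda$. The hypersurface $\Lambda$ is {\em normally repelling} if for some $t>0$
\[
\|Y^t_*|_{N_x}\|>\max\{1,\|Y^t_*|_{T_x\Lambda}\|\}\qquad\text{for all }x\in\Lambda.
\]
In this case $T\Lambda$ has a continuous invariant complement $E^n$ \cite[Lemma 2.18]{hps}. For a skeleton of codimension one, being normally repelling is the same as being normally hyperbolic.

Given an ergodic invariant probability measure on $\Lambda$, let $\chi_L$ and $\chi_N$ be its Lyapunov exponents on $L$ and $N$, and let $\chi_1\le\chi_2$ be those on $T\Lambda/L$.

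\begin{lemma}\label{rate}
We have $\chi_L+\chi_N=\chi_1+\chi_2=1$. The hypersurface $\Lambda$ is normally repelling if and only if $\chi_L<\chi_1$ for every ergodic measure.
\end{lemma}

\begin{proof}
The form $\omega$ pairs $L$ with $N$ and is an area form on $T\Lambda/L$. Since $Y^{t*}\omega=e^t\omega$, the identities follow. Thus $\chi_L<\chi_1$ is equivalent to $\chi_N>\chi_2$, and it implies $\chi_N>\frac12>\chi_L$. It therefore says exactly that $\chi_N$ exceeds both $0$ and the top exponent of $T\Lambda$. To pass to uniform estimates, recall that a continuous subadditive cocycle which has negative average for every ergodic measure is everywhere negative at all large times \cite{ss}. Apply this to $-\log\|Y^t_*|_N\|$ and $\log\|Y^t_*|_{T\Lambda}\|-\log\|Y^t_*|_N\|$.
\end{proof}

\subsection{Thickening}

We use the standard symplectic thickening of a nowhere zero closed 2-form (compare \cite{et}), with a primitive adapted to a given vector field.

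\begin{lemma}\label{thick}
Let $\beta,\gamma$ be 1-forms on a 3-manifold $U$ with $\gamma\wedge d\beta\ne0$, and let $X$ satisfy $\iota_Xd\beta=\beta$. Put $h=\gamma(X)$. Then
\begin{equation}\label{alpha}
\alpha=\beta+s\gamma-d(sh)
\end{equation}
is a Liouville form near $\{s=0\}$ in $\R_s\times U$, and $Y=X$ along $\{s=0\}$.
\end{lemma}

\begin{proof}
Along $\{s=0\}$, the form $d\alpha=d\beta+ds\wedge\gamma$ is nondegenerate and $\iota_Xd\alpha=\beta-h\,ds=\alpha$.
\end{proof}

\section{From persistent skeletons to Liouville pairs}\label{s3}

The Liouville pair will come from pushing $\Lambda$ to both sides along a suitable vector field. Only the expansion of $N$ is needed.

\begin{proposition}\label{pair}
Suppose $\Lambda$ is diffeomorphic to $M$ and $N$ is uniformly expanded. Then $\Lambda$ is the skeleton of a Liouville domain $[-1,1]\times M\subset W$, which is Liouville homotopic to the linear interpolation of a Liouville pair.
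\end{proposition}

\begin{proof}
Fix a continuous nowhere zero section $\ell$ of $L$. Orient $\Lambda$ so that $\theta\wedge\omega>0$ on $T\Lambda$ exactly when $\theta(\ell)>0$. We first find a smooth vector field $\nu$ near $\Lambda$ such that along $\Lambda$
\[
\text{(i) }\ \omega(\nu,\ell)>0,\qquad\text{(ii) }\ \omega([\nu,Y],\ell)>0,\qquad\text{(iii) }\ (\Lie_\nu\alpha)(\ell)>0.
\]
Conditions (i) and (iii) are convex and preserved by $Y^t_*$. If $\nu$ satisfies (i) and $\bar\nu=\int_0^TY^t_*\nu\,dt$, then $[\bar\nu,Y]=Y^T_*\nu-\nu$. Since $N$ is expanded, $\bar\nu$ satisfies (ii) for large $T$. So some $\nu_0$ satisfies (i) and (ii). Now
\[
\Lie_{\nu_0}\alpha=\iota_{[\nu_0,Y]}\omega+\iota_Y\Lie_{\nu_0}\omega,
\]
and $Y\in L$ on $Z$. Hence $\nu_0$ satisfies (iii) on an open neighborhood $O$ of $Z$. Away from $Z$, the hyperplane field $\ker\alpha$ is transverse to $\Lambda$. A partition of unity gives a smooth $\nu_1\in\ker\alpha$ with $\omega(\nu_1,\ell)\ge0$ on $\Lambda$, strictly outside $O$. Since $\Lie_{\nu_1}\alpha=\iota_{\nu_1}\omega$, the field $\nu_0+C\nu_1$ satisfies (i) and (iii) for large $C$. Averaging once more gives $\nu$.

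Let $i:M\to W$ parametrize $\Lambda$. Put $\alpha_\pm=(\nu^{\pm\epsilon}\circ i)^*\alpha$ and $\omega_\pm=(\nu^{\pm\epsilon}\circ i)^*\omega$. By (ii) and (iii), the 3-forms
\[
P=i^*(\iota_{[\nu,Y]}\omega\wedge\omega),\qquad Q=i^*(\Lie_\nu\alpha\wedge\omega)
\]
are positive. The form $\alpha\wedge\omega=\frac12\iota_Y\omega^2$ vanishes on $T\Lambda$, and $i^*\Lie_\nu(\alpha\wedge\omega)=P$ because $Y$ is tangent to $\Lambda$. Therefore
\[
\alpha_\pm\wedge\omega_\pm=\pm\epsilon P+O(\epsilon^2),\qquad(\alpha_+-\alpha_-)\wedge\omega_\pm=2\epsilon Q+O(\epsilon^2).
\]
Fix a small $\epsilon$, and replace $i$ by a smooth embedding so $C^1$-close to it that these estimates still hold. Then $\alpha_\pm$ is a smooth $\pm$ contact form with $d\alpha_\pm=\omega_\pm$. They form a Liouville pair, since
\begin{multline*}
(e^s\alpha_+-e^{-s}\alpha_-)\wedge(e^s\omega_++e^{-s}\omega_-)\\
=4\epsilon Q+2\epsilon(\cosh2s-1)P+O(\epsilon^2\cosh2s)>0.
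\end{multline*}

The map $\Psi(s,x)=\nu^s(i(x))$ embeds $[-\epsilon,\epsilon]\times M$ as a neighborhood of $\Lambda$. The signs of $\alpha_\pm\wedge\omega_\pm$ say that $Y$ points outward on its boundary. Since $N$ is expanded, every orbit near $\Lambda$ but not in $\Lambda$ leaves this neighborhood, so $\Lambda$ is its skeleton.

Finally, let $\lambda=\frac12(1-s/\epsilon)\alpha_-+\frac12(1+s/\epsilon)\alpha_+$. Up to $O(\epsilon)$, we have
\[
\Psi^*\omega=ds\wedge i^*\iota_\nu\omega+i^*\omega,\qquad d\lambda=ds\wedge i^*\Lie_\nu\alpha+i^*\omega.
\]
By (i) and (iii), all convex combinations of $\Psi^*\alpha$ and $\lambda$ are Liouville forms. They all restrict to $\alpha_\pm$ on the boundary, so they give the required homotopy.
\end{proof}

A Liouville manifold with skeleton $\Lambda$ is the completion of this domain. This proves (1)$\Rightarrow$(2) and the last assertion of Theorem \ref{main}. It also shows that, to realize $M$ as a persistent skeleton, it suffices to realize it as a normally repelling hypersurface for a Liouville form defined near it.

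\section{Liouville geometry of branched surfaces}\label{s4}

We now reduce the construction of persistent skeletons to a combinatorial condition. Fix a smooth nonsingular vector field $V$ on $M$.

\subsection{Slit systems and weights}

\begin{definition}
A {\em slit system} is a finite family of disjoint smoothly embedded closed discs $D_j\subset M$, transverse to $V$, whose interiors meet every orbit segment of some fixed length. A {\em fiber} is an orbit segment whose two endpoints, and no other points, lie in $\bigcup\Int D_j$. We require general position: a fiber contains at most two points of $\bigcup\partial D_j$, and if it contains two, the boundary arcs through them cross transversely when projected along $V$.
\end{definition}

The space $B$ of fibers is a compact oriented branched surface, with the following charts. Around a fiber $f$, take a thin flow tube $\Delta\times f$ running between the slits at its ends, where $\Delta$ is a small disc. The interior of the tube meets the slits in at most two half-discs. The fibers in the tube form a neighborhood of $f$ in $B$, which projects to $\Delta$. A form or metric on $B$ is {\em smooth} if it is locally pulled back from $\Delta$.

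The fibers meeting $\bigcup\partial D_j$ form the branch locus $\Gamma$. It consists of double points and {\em branch edges}, which we orient as the boundaries of the slits. The components of $B\setminus\Gamma$ are the {\em sectors}. Along a branch edge $e$, two sectors $S_e,S'_e$, lying above and below the slit, merge into a sector $S''_e$. These three need not be distinct.

\begin{definition}
A {\em weight} is a function $w\ge0$ on the sectors such that $w(S''_e)\ge w(S_e)+w(S'_e)$ for every branch edge $e$.
\end{definition}

For a fiber $f$, let $w(f)$ be the weight of the sector formed by the nearby fibers which run through the whole tube of $f$. Applying the branch inequality at most twice gives:

\begin{itemize}
\item[(W)] $w(f)\ge\sum w(f')$, where $f'$ ranges over the fibers in the tube of $f$ above any given point of $\Delta$. Equality holds if there is only one such fiber.
\end{itemize}

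\begin{lemma}\label{flux}
If the only weight is zero, then $B$ has a smooth 1-form $\beta$ such that $d\beta>0$ and $\beta$ is positive on each oriented curve $\partial D_j$.
\end{lemma}

\begin{proof}
Let $a_e=S_e+S'_e-S''_e$ in the real vector space spanned by the sectors. Suppose the cone generated by the $a_e$ missed the open positive orthant. A separating functional would then be a nonzero weight. So there are $m_e\ge0$ such that every coordinate of $\sum m_ea_e$ is positive, and by openness we may take all $m_e>0$.

We construct $\beta$ near $\Gamma$ with $d\beta>0$, $\beta|_e>0$ and $\int_e\beta=m_e$. On a very small neighborhood of a double point, take coordinates whose oriented axes are the two branch curves, and set $\beta=dx+dy\pm x\,dy$ with the sign given by the orientation. Along an edge $\{y=0\}$, extend this as $p\,dx+q\,dy$. Here $q$ is arbitrary, $p(x,0)$ is positive with the required integral, and $\partial_yp(x,0)$ is chosen so that $d\beta>0$.

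Extend $\beta$ arbitrarily over each sector $S$. By Stokes' theorem, $\int_Sd\beta$ is the $S$-coordinate of $\sum m_ea_e$, which is positive. So $S$ has a positive area form with this integral which equals $d\beta$ near $\Gamma$. It differs from $d\beta$ by the differential of a compactly supported 1-form on $S$, which we add to $\beta$.
\end{proof}

\subsection{Construction of the skeleton}

\begin{proposition}\label{build}
If $M$ has a slit system whose only weight is zero, then $M$ is a $C^1$-persistent Liouville skeleton.
\end{proposition}

\begin{proof}
We define $\beta,\gamma,h$ on $M$ and use formula \eqref{alpha}.

\emph{Step 1: the forms.} Pull back the form of Lemma \ref{flux} to $M\setminus\bigcup D_j$. It extends smoothly near $\partial D_j$. Its limits $\beta_j^\pm$ on the two sides of $D_j$ are Liouville forms which agree near $\partial D_j$, where their Liouville field points outward. The time of this field is a collar coordinate $\tau$ vanishing on $\partial D_j$. Enlarge $D_j$ to a disc $D_j'$ by adding a collar $\{0\le\tau\le\tau_0\}$. After multiplying $V$ by a small constant, there are disjoint flow boxes $D'_j\times[-2,2]_z$ with $V=\partial_z$. Put
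\[
R_j=D_j\times[-1,1],\qquad U=M\setminus\textstyle\bigcup\Int R_j.
\]

Near $\partial D_j$ we have $\beta_j^\pm=e^\tau\beta|_{\partial D_j}$. So we can identify $D_j$ with a round disc in such a way that $\beta^\pm_j$ equals $\eta_0=\frac12(x\,dy-y\,dx)$ near the boundary. By convex interpolation, choose a smooth family $\beta^z$ of Liouville forms on $D_j$, all equal to $\eta_0$ near $\partial D_j$, with $\beta^z=\beta_j^\pm$ for $\pm z\ge\frac12$ and $\beta^z=\eta_0$ for $z$ near $0$. Redefine $\beta=\beta^z$ on $R_j$. Now $\beta$ is smooth on $M$, and $\iota_V\beta=\iota_Vd\beta=0$ near $U$.

Choose $\gamma$ with $\gamma(V)=1$ and $\gamma=dz$ on the flow boxes. Near $U$, define $X_0$ by $\iota_{X_0}d\beta=\beta$ and $\gamma(X_0)=0$. For any function $h$, the field $X=X_0+hV$ projects in each chart of $B$ to the Liouville field of $\beta$. Measuring $TM/\langle V\rangle$ with a smooth metric on $B$, we find $C_0$, independent of $h$, such that all exponents of $X$ on $TM/\langle V\rangle$ along orbits in $U$ are at least $-C_0$. Fix
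\[
K>C_0+\max_U|d\gamma(X_0,V)|+1.
\]

\emph{Step 2: the function $h$.} Choose $\varphi\ge0$ supported in $\bigcup\Int R_j$, and $T>0$, with $\int_0^T\varphi\circ V^t\,dt\ge1$ everywhere. The function $g=-\int_0^T(T-t)\,\varphi\circ V^t\,dt$ satisfies
\[
Vg=T\varphi-\int_0^T\varphi\circ V^t\,dt\le-1\quad\text{on }U.
\]
Let $h_0$ be an odd function on $[-2,2]$, positive for $z>0$ and equal to $z/4$ near $0$, with $h_0'\le-K$ and $h_0\ge K\max|g|$ on $[1,2]$. Let $\kappa(z)$ be an even cutoff, nonincreasing in $|z|$, equal to $1$ near $[-1,1]$ and to $0$ near $\pm2$. For small $\delta>0$, let $\rho:D_j'\to[0,1]$ equal $1$ near $D_j$ and $0$ for $\tau\ge\delta$. Set
\[
h=Kg+\rho\,\kappa\,(h_0-Kg)
\]
on the flow boxes, and $h=Kg$ elsewhere. Then $h=h_0(z)$ near $R_j$, and
\[
Vh=(1-\rho\kappa)K\,Vg+\rho\kappa h_0'+\rho\kappa'(h_0-Kg).
\]
The last term is nonpositive. Hence $Vh\le-K$ on $U$, except in the thin collars $\{0\le\tau\le\delta,\ |z|\le1\}$. Both $|h|$ and $|Vh|$ are bounded independently of $\delta$.

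On $\{0\le\tau\le\tau_0\}\times[-2,2]$ we have $X\tau=1$ and $Xz=h$. So an orbit leaves a thin collar within time $\delta$, and cannot return before a time which is independent of $\delta$. Thus every $X$-invariant probability measure $\mu$ on $U$ gives the thin collars mass $O(\delta)$, uniformly in $\mu$. Fix $\delta$ so small that
\begin{equation}\label{contract}
\int Vh\,d\mu\le-K+1\qquad\text{for all such }\mu.
\end{equation}

\emph{Step 3: the hypersurface.} Define $\alpha$ by \eqref{alpha}. Over $U$, Lemma \ref{thick} applies. Over $R_j$, the form $d\alpha=d\beta+ds\wedge dz$ is symplectic for all $s$. Write $d_D$ for the differential on $D_j$ and $\dot\beta^z=\partial_z\beta^z$. Solving $\iota_Yd\alpha=\alpha$ over $R_j$ gives
\[
Y=X+\big((1-h_0')s+q\big)\partial_s,\qquad X=X_D+h_0\partial_z,
\]
where $X_D$ is tangent to the discs and
\[
\iota_{X_D}d_D\beta^z=\beta^z-h_0\dot\beta^z,\qquad q=\dot\beta^z(X_D).
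\]
This extends $X$ smoothly to $M$. It points out of $R_j$ along the whole boundary. Since $zh_0>0$ for $z\neq0$ and $X_D$ is radial for $z=0$, every orbit except the center $o_j$ of $R_j$ leaves $R_j$ and stays in $U$ afterwards.

The function $q$ vanishes near $\partial R_j$ and near $o_j$. Solve
\[
XF=(1-h_0')F+q
\]
along the orbits in $R_j\setminus\{o_j\}$, with $F=0$ at their exit points. The solution is smooth and vanishes near $\partial R_j$. Near $o_j$ it satisfies
\[
F(e^{t/2}x,e^{t/2}y,e^{t/4}z)=e^{3t/4}F(x,y,z)\qquad(t\le0).
\]
Since $\frac34$ exceeds both $\frac12$ and $\frac14$, both $F$ and $dF$ tend to $0$ at $o_j$. Extended by zero, $F$ is therefore a $C^1$ function on $M$. The form $\alpha$ is Liouville near its graph $\Lambda$, and $Y$ is tangent to $\Lambda$.

\emph{Step 4: the rates.} An ergodic measure on $\Lambda$ is either the point mass at some $o_j$ or is supported in $U$. At $o_j$ we have $L=\langle\partial_z\rangle$, so $\chi_L=\frac14<\frac12=\chi_1$. On $U$ we have $L=\langle V\rangle$, so by \eqref{contract}
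\[
\chi_L=\int(\Lie_X\gamma)(V)\,d\mu=\int\big(d\gamma(X_0,V)+Vh\big)\,d\mu<-C_0\le\chi_1.
\]
Lemma \ref{rate} and Proposition \ref{pair} finish the proof.
\end{proof}

\section{From foliations to branched surfaces}\label{s5}

Throughout this section, $\F$ is a foliation of $M$ without invariant transverse measure. In particular, it has no compact leaf. After a topological isotopy we may assume that its leaves are smooth \cite{cal,kr}. Fix a smooth vector field $V$ positively transverse to $\F$. We will construct a slit system whose only weight is zero.

\subsection{Contracting loops}

The first lemma is a variant of classical results of Sacksteder \cite{sack} and Plante \cite{plante}. We include a proof because we have no transverse regularity and need the loop to be simple.

\begin{lemma}\label{loop}
Every minimal set $K$ of $\F$ contains a smooth simple loop $c$ in a leaf, based at a point $a$, whose holonomy $g$ has the following property. On a one-sided transversal $[a,y]$ with $y\in K\setminus\{a\}$, the iterates $g^n$ converge to $a$. Moreover, there are only finitely many minimal sets.
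\end{lemma}

\begin{proof}
We claim that the holonomy of some loop in a leaf of $K$ has a nontrivial germ on $K$. Suppose not. By a segment we mean a compact arc of a $V$-orbit. Since no leaf is compact, $K$ meets open transversals in sets without isolated points. Fix $x\in K$ and a segment $J_0$ with $x$ in its interior. For a segment $J$, let $n(J)$ be the supremum of the number of disjoint holonomy images of $J_0$ inside $J$.

This number is finite. Otherwise there are arbitrarily short images of $J_0$, accumulating at a point of $K$. Choose an open subsegment $O\subset J_0$ which meets $K$ and omits some $y\in K\cap J_0$. By minimality, holonomy carries one of the short images into $O$. We obtain an increasing holonomy map $g:J_0\to O$, and $g(y)\ne y$. The points $g^k(y)\in K$ converge strictly monotonically to a fixed point of $g$ in $K$. The germ of $g$ on $K$ at that point is nontrivial, a contradiction.

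The function $n$ is holonomy invariant. It is additive under subdivision of a segment into two, up to an error of at most $1$. Fix a segment $J_*$ with $x$ in its interior, and let $J_0$ shrink to $x$. Then $n(J_*)\to\infty$, because the leaf of $x$ meets $J_*$ infinitely often. Also $n(J)\le C_J(n(J_*)+1)$ with $C_J$ independent of $J_0$, because $J$ can be divided into segments which either miss $K$ or have a holonomy image in $J_*$. An ultralimit of $n(\cdot)/n(J_*)$ is thus a finite, additive, holonomy invariant function of segments. Its Stieltjes measure is a nonzero invariant transverse measure. This contradiction proves the claim.

The fundamental group of a leaf is generated by loops freely homotopic to simple ones. So we may take the loop $c_0$ in the claim to be smooth and simple. Short $V$-segments through $c_0$ form an embedded annulus, on which $\F$ has a return map $g$. Choose $y\in K$ near $c_0$ with $g(y)\ne y$, and orient $c_0$ so that $g$ moves $y$ toward $c_0$. Then $g^k(y)$ converges to a fixed point $a\in K$. Let $c$ be the closed leaf of the annulus through $a$.

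Finally, a leaf meets $(a,y)$ exactly when its closure contains $K$. These leaves form an open set containing no other minimal set. Such open sets cover $M$, so there are finitely many of them.
\end{proof}

\subsection{A combinatorial model of the holonomy}

Fix one loop as in Lemma \ref{loop} for each minimal set. Choose a slit system consisting of plaques which lie in distinct leaves, different from the leaves of these loops. This is done by covering $M$ with flow boxes, choosing a plaque in each, and putting the boundaries in general position. We call these plaques the {\em old slits}, and their leaves {\em special}.

Let $B_0$ be the resulting branched surface. Isotope the chosen loops in their leaves so that their projections to $B_0$ are in general position. Take a smooth simplicial triangulation of $B_0$ whose 1-skeleton contains these projections and the branch locus. From here on, {\em edge} refers to this triangulation.

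Over the interior of a simplex $\sigma$, the fibers form an interval bundle whose top and bottom lie in leaves. So $\F$ identifies its closure with a product $\sigma\times I_\sigma$. If $\sigma'$ is a face of $\sigma$, then $I_\sigma$ is a subinterval of $I_{\sigma'}$. Put
\[
\mathcal T=\bigsqcup_{v\text{ a vertex}}I_v.
\]
Interiors and neighborhoods will be taken in $\mathcal T$. An oriented edge $e$ from $v$ to $v'$ gives a holonomy map $h_e$ from $I_e\subset I_v$ into $I_{v'}$.

The simplices $\sigma\times\{x\}$ triangulate each non-special leaf, with vertices in $\mathcal T$. For a special leaf with old slit $D$, they triangulate the complement of $\Int D$ and each of the two sides of $D$.

We call $h_e(x)$ an {\em exit} of $x\in I_v$ if $I_e$ is a neighborhood of $x$. Every vertex adjacent to $x$ in these triangulations is an exit of $x$, except when $x\in\partial D$ and the connecting edge runs into the interior of the old slit $D$. For closed intervals $J\subset I_v$ and $J'\subset I_{v'}$, we write
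\[
J\xrightarrow{\,e\,}J'\quad\text{if}\quad J\subset I_e\ \text{ and }\ h_e(J)\subset J'.
\]
A finite subset of $\mathcal T$ is {\em generic} if its points lie in distinct non-special leaves. Each leaf meets $\mathcal T$ in a countable set, so any finite set of non-endpoints can be made generic by a small perturbation.

\begin{lemma}\label{cycle}
For each minimal set $K$, there are disjoint closed intervals $J_1,\dots,J_N\subset\mathcal T$ whose interiors meet $K$, an index $P<N$ and an edge $e$, such that
\[
J_1\to J_2\to\dots\to J_N,\qquad J_P\xrightarrow{\,e\,}J_1,\qquad J_N\xrightarrow{\,e\,}J_1.
\]
The intervals of all the minimal sets can be chosen disjoint, with a generic set of endpoints.
\end{lemma}

\begin{proof}
The loop $c\subset K$ is a simple edge path in its leaf, with vertices $x_0,\dots,x_{n-1}\in\mathcal T$. Let $A_0$ be a short closed interval with one endpoint $x_0$, lying on the contracted side, whose other endpoint is not in the leaf of $c$. Let $A_1,\dots,A_{n-1}$ be its successive images along $c$. We may assume that they are disjoint. The edge maps along $c$ define an injective map $H$ of $A=\bigcup A_i$ into itself, and $H^n$ contracts each $A_i$ to $x_i$.

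The leaf of $c$ is dense in $K$, so it meets $\Int A$. Take a shortest edge path $y_0,\dots,y_k$ in this leaf from $c$ to $\Int A$. Its vertices are distinct, and $y_1,\dots,y_{k-1}\notin A$. Choose an interval $J_k\subset\Int A$ around $y_k$, so short that the intervals $J_{k+i}=H^i(J_k)$, $i\ge0$, are disjoint. Then choose short intervals $J_{k-1},\dots,J_1$ around $y_{k-1},\dots,y_1$, disjoint from each other and from $A$, with $J_i\to J_{i+1}$.

A subsequence of the $J_i$ converges to $y_0$. Let $e$ be the edge underlying $y_0y_1$. Then $h_e$ maps infinitely many $J_i$ into $\Int J_1$. Let $J_P$ and $J_N$ be two of them.

All these intervals are as short as we like, and distinct minimal sets are disjoint compact sets. This gives disjointness. Finally, enlarge $J_1,\dots,J_N$ slightly, in this order, keeping the arrows $J_i\to J_{i+1}$ and making the endpoints generic. The last two arrows survive because they map into $\Int J_1$.
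\end{proof}

\subsection{Draining the transversal}

Let $G\subset\mathcal T$ be the union of all the intervals from Lemma \ref{cycle}. A generic set of {\em cuts} divides $\mathcal T$ into closed intervals, which we call {\em tiles}. The difficulty in the next lemma is that a cut can block the way out of a neighboring tile. We avoid this by giving every point two exits, of which at most one can be a cut.

\begin{lemma}\label{drain}
There is a generic set of cuts such that each component of $G$ is a tile, and every tile is joined to one of these by a chain of arrows between tiles.
\end{lemma}

\begin{proof}
Let $O_0=\Int G$. Let $O_{k+1}$ be the union of $O_0$ and the set of points having two distinct exits in $O_k$. This is an increasing sequence of open sets. We claim that their union $O$ is $\mathcal T$.

The closure of any leaf contains a minimal set, so the leaf meets the corresponding $\Int J_1$. The arrow $J_1\to J_2$ then gives an edge of the leaf with both vertices in $O_0$, which does not enter the interior of an old slit. In a non-special leaf, if two vertices of a triangle lie in $O$, then so does the third. Any two triangles of a connected surface are joined by a chain of triangles sharing edges. So all vertices of the leaf lie in $O$.

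In a special leaf, the same argument applies to the connected surface obtained by removing $\Int D$. In particular, the vertices on $\partial D$ lie in $O$. The argument then applies to each side of $D$, since every neighbor of an interior vertex is an exit of it. This proves the claim. By compactness, $O_m=\mathcal T$ for some $m\geq1$.

Put $C_m=\mathcal T$. By downward induction and compactness, choose finite unions of closed intervals $C_k\subset O_k$, for $1\le k<m$, such that every point of $C_{k+1}\setminus O_0$ has two exits in $\Int C_k$. Enlarging them slightly as we go, we arrange that their frontier points, together with those of $G$, form a generic set. Declare all these points to be cuts. Put $G_0=G$ and $G_k=G\cup C_1\cup\dots\cup C_k$. Every point of the compact set $Q_k=\overline{G_k\setminus G_{k-1}}$ has two exits in $\Int G_{k-1}$.

We now add cuts in the interiors of $Q_1,\dots,Q_m$, in this order. Suppose that the cuts in $G_{k-1}$ have been chosen, and let $x\in Q_k$. Its two exits lie in one leaf, so by genericity one of them is not a cut. This exit lies in the interior of a tile $J'\subset G_{k-1}$. Hence $J\to J'$ for every sufficiently small interval $J$ around $x$. By the Lebesgue number lemma, a sufficiently fine generic choice of cuts in $Q_k$ gives every tile in $Q_k$ an arrow to a tile in $G_{k-1}$. Since $G_m=\mathcal T$, we are done.
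\end{proof}

\subsection{Proof of the characterization}

\begin{proposition}\label{noweight}
There is a slit system for $V$ whose only weight is zero.
\end{proposition}

\begin{proof}
Take the cuts of Lemma \ref{drain}, and assign to them distinct numbers $\epsilon_x\in(0,\frac13)$. Write $b_v$ for the barycentric coordinate of a vertex $v$ of $B_0$. For a cut $x\in I_v$, let $D_x$ be the closed disc $\{b_v\ge\epsilon_x\}$ in the star of $x$ in its leaf. Add these discs to the old slits. All the slits lie in distinct leaves, so they are disjoint.

In a triangle, the lines $\{b_v=\epsilon_x\}$ are distinct and cross transversely. No three of them meet, and no two meet on an edge. They also cross the edges transversely. So the slits are in general position, except that $\partial D_x$ has corners over the edges. Rounding a corner, while staying transverse to the edge, changes the local picture only by a homeomorphism of the disc $\Delta$. It does not change the sectors or the branch inequalities. We may therefore work with the unrounded discs.

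Let $p$ be a point in the interior of a simplex $\sigma$. Call a cut $x\in I_\sigma\subset I_v$, for a vertex $v$ of $\sigma$, {\em active} at $p$ if $b_v(p)>\epsilon_x$. The new fibers over $p$ are the pieces into which the active cuts divide $I_\sigma$. In particular, the new fibers over the vertices are exactly the tiles. Let $w$ be a weight for the new system. We make two observations, both by (W).

First, the weight of any sector is at most the weight of some tile. Indeed, take a fiber of the sector over a point $p$ in an open triangle, and choose a vertex $v$ with $b_v(p)\ge\frac13$. Move $p$ straight to $v$. The cuts of $I_v$ stay active, and the other barycentric coordinates decrease, so no cut becomes active. Our fiber therefore only merges with others. Its weight does not decrease, and it ends as a tile in $I_v$.

Second, for an edge $e$ from $v$ to $v'$ and a tile $J'\subset I_{v'}$,
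\begin{equation}\label{sum}
\sum_{J\xrightarrow{e}J'}w(J)\le w(J'),
\end{equation}
where the sum is over tiles. To see this, move $p$ along $e$. Up to the midpoint, all cuts of $I_v$ in $I_e$ are active, and no cut of $I_{v'}$ lies strictly between the ends of such a $J$. So each $J$ remains a fiber, of constant weight. From the midpoint on, all cuts of $I_{v'}$ in $I_e$ are active, so $J'\cap I_e$ is a union of fibers. These fibers only merge. Their total weight does not decrease, and in the end it is at most $w(J')$.

Apply \eqref{sum} to the intervals of Lemma \ref{cycle}. It gives $w(J_1)\le\dots\le w(J_N)$ and
\[
2w(J_1)\le w(J_P)+w(J_N)\le w(J_1).
\]
Hence all $w(J_i)$ vanish. By Lemma \ref{drain} and \eqref{sum}, every tile has weight zero. By the first observation, $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{pair} gives (1)$\Rightarrow$(2) and the last assertion. The implication (2)$\Rightarrow$(3) is Massoni's theorem \cite{mas}. An invariant transverse measure defines a closed 2-current which is positive on every 2-form positive on the leaves, and this gives (3)$\Rightarrow$(4). Propositions \ref{noweight} and \ref{build} give (4)$\Rightarrow$(1).
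\end{proof}

\begin{proof}[Proof of Corollary \ref{taut}]
A foliation as in (4) has no compact leaf, so it is taut. Conversely, an invariant transverse measure of a taut foliation defines a class in $H^1(M;\R)$ which is positive on some closed transversal. So (4) holds for every taut foliation when $b_1(M)=0$.

Let $M$ be hyperbolic with $b_1(M)>0$. If $M$ does not fiber over the circle, it has a hypertaut foliation by Gabai \cite{gabai} and Bonatti--Firmo \cite{bf}; see \cite[Section 1.2]{bm}. Suppose that $M$ fibers, with fiber of genus at least $2$ and monodromy $\phi$. By \cite{harer}, there are simple closed curves $a_0,\dots,a_n=\phi(a_0)$ in the fiber, with $n\ge3$, such that consecutive curves are disjoint and jointly nonseparating. Cover the base circle cyclically by open arcs $I_0,\dots,I_{n-1}$, so that only consecutive closures meet. We obtain disjoint vertical annuli $a_i\times\overline{I_i}$.

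Cut the foliation by fibers along each annulus, and reglue it by a diffeomorphism $f_i$ of the circle which moves exactly the points of $I_i$. This does not change $M$. Each fiber stays connected after cutting. So an invariant transverse measure of the new foliation induces a finite measure on the circle, invariant under every $f_i$. Such a measure vanishes on every $I_i$, and hence (4) holds.
\end{proof}

\section{Nowhere vanishing examples}\label{s6}

We prove Theorem \ref{eight} by filling the basin of a derived-from-Anosov (DA) attractor with a repelling closed orbit. Such fillings were used in \cite{bbp} to construct partially hyperbolic flows. Here the new orbit has to be tangent to $L$, and we achieve this by first making the multipliers of the two boundary orbits of the attractor different.

\begin{proof}[Proof of Theorem \ref{eight}]
\emph{Step 1: the attractor.} Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $T^2$, with eigencoordinates $(u,v)$ such that $A^*du=\lambda\,du$ and $\lambda>1$. The mapping torus of $A$ on $T^2\setminus\{0\}$ is the figure-eight knot complement.

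Smale's DA diffeomorphism $f_0$ (see \cite[Section 17.2]{kh}) is isotopic to $A$ relative to $0$, is structurally stable, and satisfies $f_0^*du=\lambda\,du$. It has a source at $0$. The complement of the basin of the source is a hyperbolic attractor with stable foliation $\ker du$. The $v$-axis contains two separatrices joining $0$ to saddle fixed points $p_\pm$. They are the only periodic leaves of the stable foliation in the punctured basin, since $u$ extends to a function on the basin with $u\circ f_0=\lambda u$.

Let $\Delta$ be a small open disc around $0$ with $\overline\Delta\subset f_0(\Delta)$. The positive $v$-axis is dense, so it contains a compact segment through $p_+$ with both ends in $\Delta$. In a thin rectangle around this segment, avoiding $0$ and $p_-$, put
\[
\psi(u,v)=\big(u+\epsilon\,\kappa_1(u)\kappa_2(v)\,u,\ v\big).
\]
Here $\kappa_1,\kappa_2$ are cutoffs, $\kappa_1=1$ near $0$, and $\kappa_2=1$ except at the two ends, inside $\Delta$. Extend $\psi$ by the identity. For small $\epsilon>0$, the map $f=f_0\circ\psi$ is conjugate to $f_0$. Outside $\Delta$ it satisfies $f^*du=e^r du$, where $r>0$ and $r(p_+)>r(p_-)$.

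Extend $r$ to a positive function on $T^2$. There is a unique smooth form $\eta$ on $T^2\setminus\{0\}$ with $\eta=du$ outside $\Delta$ and $f^*\eta=e^r\eta$. It is nowhere zero and defines the stable foliation. Let
\[
U=\big((T^2\setminus\{0\})\times\R_t\big)\big/\,(x,t)\sim(f(x),t-r(x)),\qquad\beta=e^t\eta,\qquad X=\partial_t.
\]
Then $\iota_Xd\beta=\beta\ne0$. On the attractor of $X$, the line field $\ker d\beta=\langle\partial_v\rangle$ is the strong stable bundle.

\emph{Step 2: the end of $U$.} The complement of the attractor in $U$ is $\Sigma\times\R_t$ for a transverse torus $\Sigma$. In these new coordinates $X=\partial_t$ and $\beta=e^t\beta_0$, with $\beta_0$ a form on $\Sigma$. The oriented foliation $\ker\beta_0$ has exactly two closed leaves $c_\pm$, which come from the separatrices. One separatrix is oriented away from $0$ and the other toward $0$. So $[c_-]=-[c_+]$, and the logarithms of the linear holonomies have opposite signs and absolute values $r(p_\pm)$. Write $\beta_0=\iota_\xi\Theta$ for an area form $\Theta$ on $\Sigma$. After possibly reversing the sign of $\Theta$, the integrals of $\operatorname{div}\xi$ over the closed orbits $c_+$ and $c_-$ of $\xi$ are $r(p_+)$ and $-r(p_-)$.

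Let $m$ be any slope on $\Sigma$ other than that of $c_\pm$. Choose a closed 1-form $\theta$ with
\[
\int_m\theta=0,\qquad r(p_-)<\int_{c_+}\theta<r(p_+).
\]
Then $\operatorname{div}\xi-\theta(\xi)$ has positive integral over both closed orbits. By Poincar\'e--Bendixson, these orbits carry all invariant measures of $\xi$. So a long time average of this function is positive everywhere. The average differs from the function by a derivative along $\xi$. After adding an exact form to $\theta$, we therefore have $\operatorname{div}\xi-\theta(\xi)>0$ everywhere.

On the infinite cyclic cover of $\Sigma$ to which $m$ lifts, write $\theta=d\zeta$. Let $\delta$ be the generator of the deck group with $\zeta\circ\delta=\zeta-T$ and $T>0$. The form $\eta_1=e^{-\zeta}\beta_0$ satisfies
\[
d\eta_1=e^{-\zeta}\big(\operatorname{div}\xi-\theta(\xi)\big)\Theta>0,\qquad\delta^*\eta_1=e^T\eta_1.
\]
Identify the cover with $\R^2\setminus\{0\}$, preserving orientation, so that $\delta(x)=e^{T/2}x$. The standard radial Liouville form $\eta_0$ also satisfies $\delta^*\eta_0=e^T\eta_0$. Thus Moser's vector field for the linear path from $\eta_0$ to $\eta_1$ is $\delta$-invariant, and hence complete. After applying its isotopy, we have
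\[
\eta_1=\eta_0+dF,\qquad F\circ\delta=e^TF.
\]
In particular $F=O(|x|^2)$ and $dF=O(|x|)$, so $F$ extends to a $C^1$ function on $\R^2$.

\emph{Step 3: the filling.} With $z=t+\zeta$, we have
\[
\Sigma\times\R=\big((\R^2\setminus\{0\})\times\R_z\big)\big/\,(x,z)\sim(\delta x,z-T),\qquad\beta=e^z(\eta_0+dF),\qquad X=\partial_z.
\]
Adding the circle $\{x=0\}$ is the Dehn filling of $U$ with slope $m$. Since $dz\wedge d\beta\ne0$, we can choose $\gamma$ on $U$ with $\gamma\wedge d\beta\neq0$ and $\gamma=dz$ on $\{t<0\}$. Define $\alpha$ by Lemma \ref{thick}. Over $\{t<0\}$ we have $h=1$, and
\[
\alpha=e^z(\eta_0+dF)+s\,dz-ds=e^z(\eta_0+dn),\qquad\text{where }n=F-se^{-z}.
\]
Use $(x,n,z)$ as coordinates there, modulo $(x,n,z)\sim(\delta x,e^Tn,z-T)$. Then $\alpha$ extends across $\{x=0\}$ as a smooth Liouville form with $Y=\partial_z$. The hypersurface $\{s=0\}=\{n=F\}$ extends to a closed $C^1$ hypersurface $\Lambda$, diffeomorphic to the filled manifold.

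The field $Y$ is tangent to $\Lambda$ and has no zeros on it. The set $Z$ is the added orbit. On this orbit $\chi_L=0<\frac12=\chi_1$. Every other ergodic measure lives on the attractor, where $\chi_L<0=\chi_1$. By Lemma \ref{rate} and Proposition \ref{pair}, $\Lambda$ is a $C^1$-persistent skeleton.

We have treated all slopes but one. By Theorem \ref{main} and Novikov's compact leaf theorem, $S^3$ is not a persistent skeleton. So the excluded slope is the meridian of the knot.
\end{proof}

\section{Dynamics on a persistent skeleton}\label{s7}

The description of the dynamics follows from Lemma \ref{rate}, by sorting the ergodic measures according to the sign of $\chi_L$.

\begin{proof}[Proof of Theorem \ref{dyn}]
Let $E$ be the $\omega$-orthogonal complement of $L\oplus E^n$. Then $T\Lambda=L\oplus E$ is an invariant splitting, and $Y^t$ multiplies the area $\omega|_E$ by $e^t$. The splitting is dominated, since $\chi_L<\chi_1$ for all ergodic measures.

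(a) We first show that an ergodic measure with $\chi_L\ge0$ is carried by a repeller. At a zero, $\chi_L\neq0$ by nondegeneracy, and if $\chi_L>0$ then all exponents are positive. (Every zero is hyperbolic, since non-real eigenvalues occur only on $E$ and have real part $\frac12$.) For any other ergodic measure, $Y$ has exponent $0$ by recurrence. If $Y\notin L$ almost everywhere, then $\chi_L<\chi_1\le0$. If $Y\in L$ almost everywhere, then $\chi_L=0$ and the other three exponents in $W$ are positive. In that case, Pesin's unstable manifold theorem shows that a backward return map contracts a transversal at a typical point into itself. So the measure is carried by a repelling closed orbit.

The basins are open, disjoint and noncompact, so $\Omega$ is compact, invariant and nonempty. All ergodic measures on $\Omega$ have $\chi_L<0$, so $L$ is uniformly contracted over $\Omega$. Suppose there were infinitely many repellers. A limit of their invariant probability measures would give no mass to any basin, so it would be supported in $\Omega$. But the average expansion rate of $L$ for this limit would be nonnegative, a contradiction. So there are finitely many repellers, and $\Omega$ is attracting. Over $\Omega$, the $L$-component of $Y$ is a bounded invariant section of a contracted bundle, so it vanishes.

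(b) We have $Z=\{Y\in L\}$. This closed invariant set contains the repellers, and by (a) it meets $\Omega$ exactly in the finitely many zeros there. Any other orbit in $Z$ therefore converges to a zero $p\in\Omega$. Its velocity decays at the rate $\chi_L(p)$, which is strictly below the other exponents at $p$. So it lies in the strong stable curve of $p$.

Conversely, that curve lies in the skeleton, and $Y$ decays along it at the rate $\chi_L(p)$. A nonzero $E$-component would have rate at least $\chi_1(p)>\chi_L(p)$. So the curve lies in $Z$.

(c) If $Z$ is empty, or if the flow is Anosov, there are no repellers. If there are no repellers, then $\Omega=\Lambda$, so $Z$ is finite. By (b), there are then no zeros and $Z$ is empty. In this case $L$ is contracted and $E/\langle Y\rangle$ is expanded, so the flow is Anosov.
\end{proof}

\section{Questions}\label{s8}

Theorem \ref{main} determines the manifolds which occur as persistent skeletons, but not the Liouville homotopy classes. Bowden--Massoni \cite{bm} attach a well-defined Liouville homotopy class to each hypertaut $C^1$ foliation. We have not shown that our construction lands in that class.

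\begin{question}
Is the Liouville structure of every Liouville pair homotopic to one with a $C^1$-persistent skeleton?
\end{question}

By Theorem \ref{dyn}, a persistent skeleton without zeros is the union of an attracting hyperbolic plug and finitely many solid tori. Theorem \ref{eight} shows that this class contains manifolds without Anosov flows.

\begin{question}
Which 3-manifolds are $C^1$-persistent skeletons of nowhere vanishing Liouville forms?
\end{question}

Proposition \ref{pair} uses only the expansion of the normal bundle, and it is not clear that even this is needed.

\begin{question}
If a closed oriented 3-manifold is a $C^1$ Liouville skeleton, with no persistence assumption, must it carry a hypertaut foliation?
\end{question}

\end{document}
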